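# Spectral Type of Time Periodic Random Schrödinger Operators at Arbitrary Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the almost sure spectral type of the quasi-energy operator for the Anderson model on $\mathbb Z^d$ under an exponentially localized time-periodic perturbation, for every dimension, disorder, frequency and amplitude. The spectrum is pure point at the quasi-energies $E$ all of whose translates $E+n\omega$ are localized energies of the unperturbed operator. It is purely absolutely continuous as soon as one translate is an absolutely continuous energy. For piecewise continuous single-site densities, the driven system has pure point spectrum if and only if the undriven one does.

## I. Introduction

The Anderson model is localized at large disorder [FS, AM]. Soffer and Wang [SW] proved that, in this regime, localization persists under a time-periodic perturbation decaying exponentially in space. We treat such perturbations at every disorder, including the case where the unperturbed operator is not completely localized.

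The unperturbed operator is
$$H_0=\Delta+\gamma V\quad\text{on }\ell^2(\mathbb Z^d),\tag{1.1}$$
where $\Delta$ is the adjacency operator, $\gamma>0$, and $V=\operatorname{diag}(v_x)$ with $v_x$ i.i.d. of law $g$. The probability space is $(\Omega,\mathbb P)$, and $|x|$ is the $\ell^1$ norm. As in [SW], we assume

- **(H1)** $\operatorname{supp}g\subset[-1,1]$;
- **(H2)** $g$ has a bounded density $\tilde g$.

Almost surely $\sigma(H_0)=[-2d,2d]+\gamma\operatorname{supp}g$. Put $R(z)=(H_0-z)^{-1}$ and split $\mathbb R$ into three deterministic Borel sets:
$$\begin{aligned}\mathcal P_0&=\{E:\ \textstyle\sup_{\eta>0}\|R(E+i\eta)\delta_0\|<\infty\ \text{a.s.}\},\\ \mathcal A_0&=\{E:\ 0<\operatorname{Im}R(0,0;E+i0)<\infty\ \text{a.s.}\},\\ \mathcal S_0&=\mathbb R\setminus(\mathcal P_0\cup\mathcal A_0).\end{aligned}\tag{1.2}$$
We call an operator *pure point in* a Borel set $B$ if its restriction to the spectral subspace of $B$ is pure point, and likewise for the other spectral types. The following is known [SiW, JL, AW].

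**Decomposition Theorem.** *With probability 1, $H_0$ is pure point in $\mathcal P_0$, purely absolutely continuous in $\mathcal A_0$, and purely singular continuous in $\mathcal S_0$.*

We study the equation
$$i\partial_t\psi=\big(H_0+W(\omega t+\theta,\cdot)\big)\psi,\qquad\omega>0,\tag{1.3}$$
where $W$ is a real measurable function on $\mathbb T\times\mathbb Z^d$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Writing $\hat W(k,x)$ for its Fourier coefficients, we assume

- **(H3)** $|W(\theta,x)|\le Ce^{-b|x|}$ for some $C,b>0$;
- **(H4)** the integers $k$ with $\hat W(k,\cdot)\not\equiv0$ generate $\mathbb Z$.

*Remark.* (H4) says only that $2\pi/\omega$ is the least period, so any non-constant periodic drive satisfies it after $\omega$ is redefined. The drives of [SW] are $\lambda w(x)\cos\theta$, and they satisfy (H4) whenever $\lambda w\ne0$. No smallness is assumed.

The quasi-energy operator is
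$$K=D+H_0+W,\qquad D=\frac\omega i\frac{\partial}{\partial\theta},\qquad\text{on }\mathcal K=\ell^2(\mathbb Z^d)\otimes L^2(\mathbb T).\tag{1.4}$$
If $U(t)$ is the propagator of (1.3) and $T=2\pi/\omega$, then $e^{-iTK}$ is unitarily equivalent to $U(T)\otimes1$ [Ho1, Ya]. So if $K$ is pure point, every $\phi\in\ell^2(\mathbb Z^d)$ satisfies
$$\lim_{r\to\infty}\sup_t\sum_{|x|>r}|(U(t)\phi)(x)|^2=0.\tag{1.5}$$
If $K$ is purely absolutely continuous, every $\phi$ satisfies
$$\lim_{t\to\infty}(U(t)\phi)(x)=0\quad\text{for all }x.\tag{1.6}$$

After [SW], Bourgain and Wang [BW] treated localized quasi-periodic drives. Ducatez and Huveneers [DH] treated periodic drives without spatial decay, above a frequency threshold. All three papers use multiscale analysis at large disorder.

Define
$$\mathcal A=\mathcal A_0+\omega\mathbb Z,\qquad\mathcal S=(\mathcal S_0+\omega\mathbb Z)\setminus\mathcal A,\qquad\mathcal P=\{E:\ E+\omega\mathbb Z\subset\mathcal P_0\}.\tag{1.7}$$
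These sets partition $\mathbb R$ and depend on the drive only through $\omega$. The main theorem is as follows.

**Theorem 1.1.** *Assume (H1–4). For all $d\ge1$, $\gamma>0$ and $\omega>0$, with probability 1:*

*(i) $K$ is pure point in $\mathcal P$;*

*(ii) $K$ is purely absolutely continuous in $\mathcal A$, and $1_B(K)\ne0$ for every Borel set $B\subset\mathcal A$ of positive measure;*

*(iii) $K$ is purely singular continuous in $\mathcal S$.*

The next statement uses one more condition, which every piecewise continuous density satisfies.

- **(H5)** The set $\{\tilde g>0\}$ coincides with an open set up to a null set.

**Theorem 1.2.** *Assume (H1–5), and let $I$ be a Borel set. Then $K$ is almost surely pure point in $I$ if and only if $H_0$ is almost surely pure point in $I+\omega\mathbb Z$.*

Thus large disorder is replaced by a necessary and sufficient condition. When $H_0$ has an exponential bound, the eigenfunctions of $K$ inherit its rate.

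**Theorem 1.3.** *Assume (H1–3). Let $I$ be a Borel set, $0<s<1$ and $m>0$. Suppose that for a.e. $E\in I+\omega\mathbb Z$,*
$$\sup_{0<\eta\le1}\mathbb E|R(x,y;E+i\eta)|^s\le C_Ee^{-sm|x-y|}\quad\text{for all }x,y.\tag{1.8}$$
*Then with probability 1, $K$ is pure point in $I$, and every eigenfunction with eigenvalue in $I$ satisfies*
$$\liminf_{|x|\to\infty}\,-|x|^{-1}\log\sup_\theta|\psi(\theta,x)|\ge m.\tag{1.9}$$

At large disorder, (1.8) holds at all energies with $m=\log\gamma-C(d,g)$ [AM]. So Theorem 1.3 contains Theorem 1.1 of [SW], with a disorder threshold and a decay rate that do not depend on $\omega$ or $W$.

Two recent preprints concern the uniform law on $[-1,1]$. By [O2], for $d=2$ and every $\gamma>0$, $H_0$ is almost surely pure point. By [O1], for $d\ge3$ there are $\gamma_d>0$ and an open interval $I_d$ such that, for $0<\gamma<\gamma_d$, almost surely $I_d\subset\sigma(H_0)$ and $H_0$ is purely absolutely continuous in $I_d$. Only the following corollary depends on these preprints.

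**Corollary 1.4.** *Let $g$ be uniform on $[-1,1]$ and assume (H3,4).*

*(a) If $d=2$, then for all $\gamma,\omega>0$, almost surely $K$ is pure point and (1.5) holds.*

*(b) If $d\ge3$, $\gamma<\gamma_d$ and $\omega\le|I_d|$, then almost surely $K$ is purely absolutely continuous on $\mathbb R$ and (1.6) holds.*

In case (b), $H_0$ has localized states at its spectral edges. An arbitrarily weak drive at a single site destroys all of them.

*Remark.* Part (i) does not use (H4). The proof of (ii) needs only $\sum_x\|W(\cdot,x)\|_\infty<\infty$ in place of (H3). We do not know whether (i) and (iii) hold in that generality, and we do not treat the drives of [BW, DH]. The set $\mathcal S_0$ is expected to be null, but this is not assumed.

The proof has two ingredients.

1. The norms $\|R(E+i\eta)\delta_x\|$ grow subexponentially in $x$ relative to $\|R(E+i\eta)\delta_0\|$, whatever the spectral type (sect. III). This replaces quantitative localization estimates.
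2. For almost every value of the potential in a box, the kernel of the finite volume Schur complement meets a prescribed hyperplane only at $0$ (sect. IV). This shows that no state decouples from a continuous channel.

Given the first ingredient, (i) follows by the Simon–Wolff argument [SiW] in Howland's operator form [Ho2]. Part (ii) is an analogue of the Jakšić–Last theorem [JL], extended to finite rank in [Ma]; here each $v_x$ multiplies a projection of infinite rank. The use of irreducibility to exclude embedded eigenvalues goes back to [KV], and large values of the potential were used in [NNS] to exclude degeneracies. For complete ionization in deterministic models, see [CCLR].

## II. Boundary values and spectral averaging for $K$

Throughout, $z=E+i\eta$ with $0<\eta\le1$, and $e_n=e^{in\theta}$. For $X\subset\mathbb Z^d$, let $P_X$ be the projection onto $\mathcal K_X=\ell^2(X)\otimes L^2(\mathbb T)$ and let $K_X=P_XKP_X$. Put
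$$K_0=D+H_0,\qquad G(z)=(K-z)^{-1},\qquad G_0(z)=(K_0-z)^{-1}=\bigoplus_nR(z-n\omega).$$
Let $\rho(x)=e^{-b|x|/2}$, so that $W=\rho\tilde W\rho$ with $\tilde W$ bounded.

Call $(E,V)$ *regular* if $\rho(A-z)^{-1}\rho$ converges in norm as $\eta\downarrow0$ for $A=K_0$, for $A=K$, and for $A=K_{X^c}$ with any finite $X$. In that case $E$ is not an eigenvalue of any of these operators.

**Lemma 2.1.** *Almost every $(E,V)$ is regular.*

*Proof.* The operator $\rho(D-i)^{-1}$ is Hilbert–Schmidt and $A-D$ is bounded. Hence $B=(A-i)^{-1}\rho$ is Hilbert–Schmidt. We have
$$\rho(A-z)^{-1}\rho=\rho B+(z-i)B^*B+(z^2+1)B^*(A-z)^{-1}B.$$
For Hilbert–Schmidt $B$, the last product has a limit in Hilbert–Schmidt norm for a.e. $E$ [Yf, Theorem 6.1.9]. $\square$

Let $J(z)=1-\tilde W\rho G(z)\rho$. Its inverse is $1+\tilde W\rho G_0(z)\rho$, and the resolvent equation gives
$$G\rho=G_0\rho J,\qquad\operatorname{Im}\rho G\rho=J^*(\operatorname{Im}\rho G_0\rho)J.\tag{2.1}$$
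At a regular point, $J(E+i0)$ exists and is invertible, and the second identity passes to the limit.

For finite $X$, Schur's formula reads
$$P_XG(z)P_X=M_X(z)^{-1},\qquad M_X(z)=K_X-z-\Sigma_X(z),\tag{2.2}$$
where $\Sigma_X(z)=P_X\Delta P_{X^c}(K_{X^c}-z)^{-1}P_{X^c}\Delta P_X$. The operator $\Sigma_X$ does not depend on $V|_X$, and $\operatorname{Im}\Sigma_X\ge0$. At a regular point, $\Sigma_X(z)$ has a norm limit $\Sigma_X(E)$, and the corresponding $M_X(E)$ is invertible with inverse $P_XG(E+i0)P_X$. Since $M_X(E)$ has compact resolvent, any bounded perturbation of it is invertible as soon as it is injective.

Let $\mu_x=\sum_n2^{-|n|}\mu_{x,n}$, where $\mu_{x,n}$ is the spectral measure of $\delta_x\otimes e_n$ for $K$. These measures determine the spectral type of $K$. By de la Vallée Poussin's theorem, the singular part of $\mu_x$ is carried by
$$\Big\{E:\ \limsup_{\eta\downarrow0}\|P_xG(z)P_x\|=\infty\Big\}.\tag{2.3}$$

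**Lemma 2.2.** *Let $B\subset\mathbb R$ be Borel, let $\mathcal G$ have full measure in $B\times\Omega$, and let $x\in\mathbb Z^d$. With probability 1, for $\mu_x$-a.e. $E\in B$ there is a potential $V'$, equal to $V$ off $x$, with $(E,V')\in\mathcal G$. In particular, a deterministic null set almost surely carries no spectral measure.*

*Proof.* We may take $\mathcal G$ Borel. Let $N$ consist of the $(E,V)\in B\times\Omega$ that lie outside $\mathcal G$ after $v_x$ is replaced by $g$-almost any value. This is a Borel null set, and it does not depend on $v_x$. Spectral averaging [CH] gives $\int\mu_x(F)\,g(dv_x)\le C|F|$ for every Borel set $F$, the other variables being fixed. Apply this to the sections of $N$. $\square$

## III. Growth estimate for the resolvent of $H_0$

**Proposition 3.1.** *For almost every $(E,V)$:*

*(a) if $E\in\mathcal P_0$, then $\sup_\eta\|R(z)\rho\|<\infty$;*

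*(b) if $E\notin\mathcal P_0$, there is $\varphi\ne0$ with $\rho\varphi\in\ell^2$ such that $\langle\varphi,f\rangle=0$ for all $f\in\rho\ell^2\cap(H_0-E)\ell^2$;*

*(c) if $E\notin\mathcal A_0$, then $\operatorname{Im}R(x,y;E+i0)=0$ for all $x,y$.*

Fix an $E$ at which all the limits $R(x,y;E+i0)$ exist almost surely. This excludes only a null set. Put
$$h_\eta(x)=\log\|R(z)\delta_x\|,\qquad S_\eta(x)=h_\eta(x)-h_\eta(0).$$
Note that $h_\eta(x)$ increases as $\eta\downarrow0$.

**Lemma 3.2.** *There are $C,c>0$, independent of $\eta,x,y$, such that for $t\ge1$,*
$$\mathbb P\big(|R(x,y)|\,e^{h_\eta(y)-h_\eta(x)}>t\big)\le C/t,\tag{3.1}$$
$$\mathbb P\big(|R(x,y)|<1/t\big)\le Ct^{-c}\quad\text{if }|x-y|=1.\tag{3.2}$$

*Proof.* Regard $u=R\delta_x$ as a function of $w=\gamma v_y$. The rank one formula gives $u=u_0+u_1/(w-\tau)$, with $u_0,u_1\in\ell^2$ and $\tau\in\mathbb C$ independent of $w$. Also $\partial_wu=-R(y,x)R\delta_y$.

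Let $u_2=(w-\tau)u_0+u_1$. If $u_0\ne0$, projecting onto $u_0$ gives $\|u_2\|\ge\|u_0\|\,|w-\tau'|$ for some $\tau'$ independent of $w$. The random variable in (3.1) is therefore
$$\frac{\|\partial_wu\|}{\|u\|}=\frac{\|u_1\|}{|w-\tau|\,\|u_2\|}\le\frac1{|w-\tau|}+\frac{\|u_0\|}{\|u_2\|}\le\frac1{|w-\tau|}+\frac1{|w-\tau'|},$$
where the last term is absent if $u_0=0$. Now (H2) gives (3.1).

For (3.2), let $B$ consist of $x$ and its neighbours. The restriction of $R$ to $B$ is $N^{-1}$, where $N=\Delta_B+\gamma V_B-z-Q$. The matrix $Q$ is independent of $V_B$, and its row $x$ vanishes. Its entries are finite sums of Green's functions on $B^c$, whose moments of order $1/2$ are bounded uniformly in $z$ [AM]. Thus $|\det N|\le C\lambda^{|B|}$ outside an event of probability $C\lambda^{-1/2}$, for any $\lambda\ge1$.

By Cramer's rule, $R(x,y)=P/\det N$, where $P$ is affine in each $v_{x'}$, $x'\in B\setminus\{x,y\}$. Since $N_{xy}=1$, the coefficient in $P$ of the product of these variables is $\pm\gamma^{|B|-2}$. Integrating one variable at a time gives $\mathbb E|P|^{-1/2}\le C$. So the probability in (3.2) is at most $C\lambda^{-1/2}+C(\lambda^{|B|}/t)^{1/2}$. Take $\lambda=t^{1/(2|B|)}$. $\square$

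By Lemma 3.2, for neighbouring $x,y$, all moments of $h_\eta(y)-h_\eta(x)$ are bounded uniformly in $\eta$. Since $\operatorname{Im}R(x,x;z)=\eta e^{2h_\eta(x)}$, the events
$$\{\textstyle\sup_\eta h_\eta(x)<\infty\},\qquad\{\operatorname{Im}R(x,x;E+i0)>0\}\tag{3.3}$$
do not depend on $x$, up to null sets. By ergodicity each has probability 0 or 1, as was shown in [JL, AW]. Since $\operatorname{Im}R\ge0$, this proves Proposition 3.1(c).

The next lemma is a form of the maximal inequality of Boivin and Derriennic [BD]. Let $p=d+1$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors. For a real random field $S$ with $S(0)=0$ and stationary increments, put
$$\kappa_r(S)=\sum_i\mathbb E|S(r\mathbf e_i)/r|^p.$$

**Lemma 3.3.** *If $\kappa_1(S)\le A$, then for all integers $r\ge1$ and all $\epsilon>0$,*
$$\mathbb P\Big(\sup_x\big(|S(x)|-\epsilon|x|\big)>\lambda\Big)\le C_d\,\epsilon^{-p}\kappa_r(S)+\delta(\lambda),$$
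*where $\delta(\lambda)\to0$ as $\lambda\to\infty$, at a rate depending only on $d,r,\epsilon,A$.*

*Proof.* Since $p>d$, Morrey's inequality bounds $|S(x)|^p/|x|^p$ by $C_d$ times the average of $|\nabla S|^p$ over $[-|x|,|x|]^d$. Apply this to the field $S(r\,\cdot)/r$ and use Wiener's maximal ergodic inequality. It follows that $|S(x)|\le\epsilon|x|/2$ for all $x\in r\mathbb Z^d$, outside an event of probability $C_d\epsilon^{-p}\kappa_r(S)$.

For general $x$, let $[x]\in r\mathbb Z^d$ be obtained by rounding each coordinate towards zero. Then
$$\sum_x\mathbb P\big(|S(x)-S([x])|>\epsilon|x|/2+\lambda\big)\le(dr)^pA\sum_x(\epsilon|x|/2+\lambda)^{-p},$$
which tends to $0$ as $\lambda\to\infty$. $\square$

**Lemma 3.4.** *For every $\epsilon>0$, almost surely*
$$\liminf_{k\to\infty}\,\sup_x\big(S_{1/k}(x)-\epsilon|x|\big)<\infty.\tag{3.4}$$

*Proof.* By tightness, there is a subsequence $\eta_j$ of $\{1/k\}$ along which $(V,R(0,\cdot\,;z),S_\eta)$ converges in law, in the product topology, to a limit $(V,R(0,\cdot\,;E+i0),S)$. The potential $V$ and the increments of $S$ are jointly stationary, though possibly not ergodic. The increments have moments of all orders.

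By the mean ergodic theorem, $S(r\mathbf e_i)/r\to a_i$ in $L^p$. A shift changes $S(r\mathbf e_i)$ by a quantity bounded in $L^p$ uniformly in $r$, so the random vector $a=(a_i)$ is invariant under all shifts. Lemma 3.3, applied to $S(x)-a\cdot x$, gives
$$S(x)=a\cdot x+o(|x|)\quad\text{a.s.}\tag{3.5}$$

We claim that $a=0$. If $E\in\mathcal P_0$, then $h_\eta$ converges to a finite stationary field. So the variables $S(r\mathbf e_i)$ are tight in $r$, and $a=0$. It therefore suffices to show that $\mathbb P(a\ne0)>0$ forces $E\in\mathcal P_0$.

Choose $a_0\ne0$ in the support of the law of $a$, and put $\delta=|a_0|_\infty/(2d)$. Estimate (3.1) passes to the limit. By Borel–Cantelli, $|R(0,x;E+i0)|\le|x|^{d+1}e^{-S(x)}$ for all large $x$. By (3.5), on the event $\{|a-a_0|_\infty<\delta\}$ we get
$$\limsup_{|x|\to\infty}|x|^{-1}\big(\log|R(0,x;E+i0)|+a_0\cdot x\big)\le\delta.\tag{3.6}$$
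That event is invariant and has positive probability. The law of $V$ conditioned on it is thus invariant and absolutely continuous with respect to $\mathbb P$, so it equals $\mathbb P$ by ergodicity. Since (3.6) involves $V$ alone, it holds almost surely.

By the symmetries of $\mathbb Z^d$, (3.6) also holds with $a_0$ replaced by any signed permutation $a_0'$. For each $x$, some such $a_0'$ satisfies $a_0'\cdot x\ge2\delta|x|$. Hence $u=R(\cdot\,,0;E+i0)$ decays exponentially. As $(H_0-E)u=\delta_0$, we have $\|R(z)\delta_0\|\le\|u\|$ for all $\eta$. So $E\in\mathcal P_0$, and the claim follows.

Consequently $\kappa_r(S)\to0$ as $r\to\infty$. By uniform integrability, $\kappa_r(S_{\eta_j})\to\kappa_r(S)$ for each $r$. Lemma 3.3 now gives
$$\lim_{\lambda\to\infty}\limsup_{j\to\infty}\mathbb P\Big(\sup_x\big(S_{\eta_j}(x)-\epsilon|x|\big)>\lambda\Big)=0,$$
and Fatou's lemma yields (3.4). $\square$

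*Proof of Proposition 3.1(a,b).* The events (3.3) and (3.4) are jointly measurable in $(E,V)$. So for a.e. $(E,V)$ there are $z_k=E+i\eta_k$ with $\eta_k\downarrow0$, and $C<\infty$, such that
$$\|R(z_k)\delta_x\|\le Ce^{b|x|/4}\|R(z_k)\delta_0\|\quad\text{for all }k,x.\tag{3.7}$$
If $E\in\mathcal P_0$, this bounds the Hilbert–Schmidt norm of $R(z_k)\rho$. That norm is monotone in $\eta$, so (a) follows.

If $E\notin\mathcal P_0$, then $\|R(z_k)\delta_0\|\to\infty$ by the zero-one law. Put
$$\varphi_k=R(z_k)^*R(z_k)\delta_0\big/\|R(z_k)\delta_0\|^2.$$
Then $\varphi_k(0)=1$ and $|\varphi_k(x)|\le Ce^{b|x|/4}$. Along a subsequence, $\rho\varphi_k\to\rho\varphi$ in $\ell^2$, with $\varphi(0)=1$. If $f=(H_0-E)\psi\in\rho\ell^2$ with $\psi\in\ell^2$, then
$$|\langle\varphi_k,f\rangle|\le\|\psi\|/\|R(z_k)\delta_0\|\to0.\qquad\square$$

## IV. Irreducibility in finite volume

Let $\Lambda=[-L,L]^d\cap\mathbb Z^d$, let $\partial\Lambda$ be the set of outside sites adjacent to $\Lambda$, and let $X=\Lambda\cup\partial\Lambda$. Let $\Sigma$ be any bounded operator on $\mathcal K_X$ with $\Sigma=P_{\partial\Lambda}\Sigma P_{\partial\Lambda}$ and $\operatorname{Im}\Sigma\ge0$. Regarding $\zeta\in\mathbb C^X$ as a potential, put
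$$M(\zeta)=D+\Delta_X+W-\Sigma+\zeta.\tag{4.1}$$

**Proposition 4.1.** *Assume (H3,4). Let $o\in\mathbb Z^d$, and let $L$ be large, depending only on $o$ and $W$. Let $\ell\ne0$ be a bounded linear functional on $\mathcal K_X$. Then for Lebesgue-a.e. $(\zeta_y)_{y\ne o}\in\mathbb R^{X\setminus\{o\}}$,*
$$\ker M(\zeta)\cap\ker\ell=\{0\}\quad\text{for every }\zeta_o\in\mathbb C.$$

The single-site operator $A_x=D+W(\cdot,x)$ on $L^2(\mathbb T)$ has the simple eigenvalues $a_{x,n}=n\omega+\hat W(0,x)$. Its orthonormal eigenbasis is
$$\phi_{x,n}=\chi_xe_n,\qquad\chi_x(\theta)=\exp\Big(-\frac i\omega\int_0^\theta\big(W(\theta',x)-\hat W(0,x)\big)\,d\theta'\Big).$$
Put $r=\omega/4$. We use two standard facts, the first from perturbation theory and the second from [Ch].

**(F1)** If $\|q\|<r$, the spectrum of $A_x-q$ consists of one simple eigenvalue within distance $\|q\|$ of each $a_{x,n}$. This eigenvalue is holomorphic in $q$, and its suitably normalized eigenvector tends to $\phi_{x,n}$ as $q\to0$.

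**(F2)** Let $\mathbb D$ be a closed disc and $\mathcal U$ a connected open set. If an analytic hypersurface meets $\mathbb D\times\mathcal U$ but not $\partial\mathbb D\times\mathcal U$, then its part in $\mathbb D\times\mathcal U$ is a finite branched cover of $\mathcal U$.

*Proof of Proposition 4.1.* Let
$$Z=\{\zeta:\ker M(\zeta)\ne0\},\qquad Z_\ell=\{\zeta:\ker M(\zeta)\cap\ker\ell\ne0\}.$$
The family $M(\zeta)$ is holomorphic and Fredholm of index 0. Locally, therefore, both sets are defined by rank conditions on finite holomorphic matrices, so they are analytic. Also $M(\zeta)$ is invertible when all $\operatorname{Im}\zeta_y<0$.

For $x\in\Lambda$, write $\zeta=(\zeta_x,\zeta')$, and let $M'(\zeta')$ be the restriction of $M(\zeta)$ to $X\setminus\{x\}$. If all coordinates of $\zeta'$ have imaginary part below $-t<0$, then $\|M'^{-1}\|\le1/t$, and
$$\zeta\in Z\iff A_x+\zeta_x-q_x(\zeta')\text{ is not invertible},\qquad q_x=P_x\Delta M'^{-1}\Delta P_x.\tag{4.2}$$
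The operator $q_x$ is compact and holomorphic in $\zeta'$. Fix $t_0$ so large that $\|q_x\|<r$ on
$$O_x=\{\zeta':\ \operatorname{Im}\zeta_y<-t_0\text{ for all }y\ne x\}.$$
By (F1), the part of $Z$ over $O_x$ is a disjoint union of holomorphic graphs $\Gamma_{x,n}$, $n\in\mathbb Z$. On $\Gamma_{x,n}$ we have $|\zeta_x+a_{x,n}|<r$, and $\ker M(\zeta)$ is one-dimensional. An analytic hypersurface inside $Z$ either contains a given graph or misses it.

Suppose that the proposition fails.

*Step 1: a hypersurface $Y\subset Z_\ell$ contains some $\Gamma_{o,n}$.* Let $\pi$ be the projection that forgets $\zeta_o$. The components of $Z_\ell$ of codimension at least two project into countably many complex submanifolds of positive codimension. These meet $\mathbb R^{X\setminus\{o\}}$ in a null set. The real $\zeta'$ with $\mathbb C\times\{\zeta'\}\subset Z$ also form a null set, since they lie in the proper analytic set $\{\zeta':(-i,\zeta')\in Z\}$.

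Hence $Z_\ell$ contains an irreducible hypersurface $Y$ with a point that lies over a real $\zeta'$ and is isolated in its fibre. By (F2), $\pi(Y)$ contains a neighbourhood of this $\zeta'$. So $\pi(Y)$ meets $O=\{\zeta':\text{all }\operatorname{Im}\zeta_y<0\}$.

Choose a connected open set $\mathcal U$, relatively compact in $O$, that meets both $\pi(Y)$ and $O_o$. On the circles $|\zeta_o+a_{o,0}|=(N+\frac12)\omega$, the operators $(A_o+\zeta_o)^{-1}$ are uniformly bounded and tend strongly to $0$, uniformly on the circle, as $N\to\infty$. By compactness,
$$\|(A_o+\zeta_o)^{-1}q_o(\zeta')\|\to0$$
uniformly on these circles and for $\zeta'\in\mathcal U$. By (4.2), $Z$ avoids the circle over $\mathcal U$ when $N$ is large. So (F2) gives $\mathcal U\subset\pi(Y)$, and $Y$ meets some $\Gamma_{o,n}$.

For $x\in\Lambda$, put $\mathcal N_x=\{n:\Gamma_{x,n}\subset Y\}$. We have shown that $\mathcal N_o\ne\emptyset$.

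*Step 2: if $x,y\in\Lambda$, $|x-y|\ge2$, $n\in\mathcal N_x$ and $\langle\phi_{x,n},\phi_{y,j}\rangle\ne0$, then $j\in\mathcal N_y$.* Let $x,x_1,\dots,x_k,y$ be a shortest path in $\Lambda$, so that $k\ge1$. For large $t$, set $\zeta_{x_i}=-it$ on the path, and give all other coordinates except $\zeta_x,\zeta_y$ the value $-it^{k+1}$. We work in the remaining plane of $(\zeta_x,\zeta_y)$.

The Schur complement onto $\{x,y\}$ is
$$\begin{pmatrix}A_x+\zeta_x-q_{xx}&-q_{xy}\\-q_{yx}&A_y+\zeta_y-q_{yy}\end{pmatrix},$$
where the four operators $q$ are independent of $\zeta_x,\zeta_y$ and are $O(1/t)$. Expand the eliminated block in a Neumann series around $D+\zeta$. Each visit to a site $x_i$ costs $O(1/t)$, and a visit to any other site costs $O(t^{-k-1})$. Since $\Sigma$ does not act on $\Lambda$, only the direct path contributes to leading order:
$$q_{xy},\ q_{yx}=(-1)^{k-1}(D-it)^{-k}+O(t^{-k-1}).\tag{4.3}$$

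Let $\mathbb D_x$ and $\mathbb D_y$ be the closed discs of radius $r$ centred at $-a_{x,n}$ and $-a_{y,j}$. On $\mathbb D_x\times\mathbb D_y$, take a second Schur complement, onto the two vectors $\phi_{x,n}$ and $\phi_{y,j}$. This gives a holomorphic $2\times2$ matrix $F$ with $Z=\{\det F=0\}$ there, and
$$F_{11}=\zeta_x+a_{x,n}+O(1/t),\qquad F_{22}=\zeta_y+a_{y,j}+O(1/t).$$
Every correction to an off-diagonal entry contains a factor $q_{xy}$ or $q_{yx}$ and at least one further factor $q$. Moreover $t(D-it)^{-1}\to i$ strongly. So (4.3) gives, uniformly on the bidisc,
$$|F_{12}|,\ |F_{21}|=t^{-k}\big(|\langle\phi_{x,n},\phi_{y,j}\rangle|+o(1)\big).\tag{4.4}$$
Fix $t>t_0$ large. Then $F_{12}F_{21}$ has no zero on the bidisc.

Let $\mathcal U_y$ be the connected open set $\{\zeta_y:\operatorname{dist}(-\zeta_y,\sigma(A_y))>r/2\}$, and define $\mathcal U_x$ likewise. For $\zeta_y\in\mathcal U_y$ we can eliminate the site $y$ and apply (F1). This shows that $Z\cap(\mathbb D_x\times\mathcal U_y)$ is a holomorphic graph $C_x$ over $\mathcal U_y$, which lies in $\Gamma_{x,n}$ when $\operatorname{Im}\zeta_y<-t_0$. Symmetrically, $Z\cap(\mathcal U_x\times\mathbb D_y)$ is a graph $C_y$ over $\mathcal U_x$ that meets $\Gamma_{y,j}$.

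The section $Y'$ of $Y$ by our plane has pure dimension one. So it contains each of these connected curves that it meets. In particular $C_x\subset Y'$.

Suppose that $j\notin\mathcal N_y$. Then $Y'$ misses $C_y$, and hence misses $\partial\mathbb D_x\times\mathbb D_y$. By (F2), $Y'\cap(\mathbb D_x\times\mathbb D_y)$ is a branched cover of the interior of $\mathbb D_y$. Over the annulus $\mathbb D_y\cap\mathcal U_y$ it equals $C_x$, so it has one sheet. It is therefore the graph of a holomorphic function $\zeta_x=f(\zeta_y)$.

By Rouché's theorem, $F_{22}(f(\zeta_y),\zeta_y)$ vanishes somewhere in $\mathbb D_y$. At that point $\det F=-F_{12}F_{21}\ne0$. This contradicts $Y'\subset Z$.

*Step 3: $\mathcal N_x=\mathbb Z$ for all $x\in\Lambda$.* Let $\Pi_x$ be the orthogonal projection onto the closed span of $\{\phi_{x,n}:n\in\mathcal N_x\}$. Step 2 gives $\Pi_x\le\Pi_y$, and by symmetry $\Pi_x=\Pi_y$, whenever $|x-y|\ge2$. For $L\ge2$ this relation connects $\Lambda$, so all the $\Pi_x$ equal one projection $\Pi$.

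The projection $\Pi$ commutes with every $A_y$, $y\in\Lambda$, and hence with $W(\cdot,y)-W(\cdot,o)$. In the basis $\phi_{o,n}$, the latter operator has matrix $\hat W(n-n',y)-\hat W(n-n',o)$. Therefore $\mathcal N_o+k=\mathcal N_o$ whenever $\hat W(k,\cdot)$ is non-constant on $\Lambda$.

By (H4), finitely many $k$ with $\hat W(k,\cdot)\not\equiv0$ generate $\mathbb Z$. These functions tend to $0$ at infinity, so they are non-constant on $\Lambda$ once $L$ is large. Thus $\mathcal N_o=\mathbb Z$ and $\Pi=1$.

*Step 4: $\ell=0$.* Write $\ell(u)=\sum_{y\in X}\ell_y(u_y)$. Let $x\in\Lambda$ and $n\in\mathbb Z$. On $\Gamma_{x,n}$ the kernel is spanned by $u=(u_x,-M'^{-1}\Delta u_x)$, and $\ell(u)=0$ because $\Gamma_{x,n}\subset Z_\ell$.

Set all coordinates of $\zeta'$ equal to $-it$ and let $t\to\infty$. By (F1), $u_x\to\phi_{x,n}$, and the other components tend to $0$. Hence $\ell_x=0$ for all $x\in\Lambda$.

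Now let $y\in\partial\Lambda$, with neighbour $x\in\Lambda$. Set $\zeta_y=-it$, and set the other coordinates of $\zeta'$ equal to $-it^2$. Then $u_y=-(D-it)^{-1}u_x+O(t^{-2})$, and the components at sites other than $x,y$ are $O(t^{-2})$. Thus
$$0=t\,\ell(u)\to-i\,\ell_y(\phi_{x,n})$$
for every $n$, so $\ell_y=0$. This contradicts $\ell\ne0$. $\square$

## V. Proofs of the theorems

*Proof of Theorem 1.1.* By (2.1) and Proposition 3.1(c), for almost every $(E,V)$,
$$\operatorname{Im}\rho G(E+i0)\rho\ne0\iff E\in\mathcal A.\tag{5.1}$$
So almost surely $K$ has no absolutely continuous spectrum in $\mathcal P\cup\mathcal S$, and the last assertion of (ii) holds.

*Part (i).* For a given $E$, only finitely many of the energies $E-n\omega$ are within distance $1$ of $\sigma(H_0)$. By Proposition 3.1(a) and (2.1), the set $\mathcal G$ of regular $(E,V)\in\mathcal P\times\Omega$ with $\sup_\eta\|G(z)\rho\|<\infty$ has full measure in $\mathcal P\times\Omega$.

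Fix $x$. By Lemma 2.2, almost surely, for $\mu_x$-a.e. $E\in\mathcal P$ we can write $K=K'+tP_x$, where $K'$ corresponds to a point $(E,V')\in\mathcal G$. The compact operators $F(z)=P_x(K'-z)^{-1}P_x$ converge in norm to some $F(E)$, and
$$P_xG(z)P_x=F(z)(1+tF(z))^{-1}.$$
If $E$ belongs to (2.3), then $1+tF(E)$ is not invertible. So $u=-tF(E)u$ for some $u=P_xu\ne0$.

The vectors $-t(K'-z)^{-1}u$ are bounded as $\eta\downarrow0$. A weak limit point $\psi$ satisfies $P_x\psi=u$ and $(K'-E)\psi=-tu$, that is, $K\psi=E\psi$. Hence the singular part of $\mu_x$ in $\mathcal P$ is carried by the countable set of eigenvalues. This proves (i).

*Parts (ii) and (iii).* Fix $o\in\mathbb Z^d$, and define two subsets of $\mathbb R\times\Omega$.

- $N_1$ consists of the $(E,V)\in\mathcal A\times\Omega$ such that $P_o(K+tP_o-z)^{-1}P_o$ is unbounded as $\eta\downarrow0$ for some $t\in\mathbb R$.
- $N_2$ consists of the $(E,V)\in\mathcal S\times\Omega$ such that $E$ is an eigenvalue of $K+tP_o$ for some $t\in\mathbb R$.

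Both are projections of Borel sets, hence measurable, and neither depends on $v_o$. By Lemma 2.2 and (2.3), it suffices to show that both are null.

Suppose that $N_i$ is not null. By Fubini's theorem, almost every point $(E,V)\in N_i$ has the following property: for every finite $X$, the values of $V|_X$ that keep the point in $N_i$, with $E$ and $V|_{X^c}$ fixed, form a set of positive Lebesgue measure. Choose such a point that is regular and satisfies (5.1), and for which Proposition 3.1 holds at all the energies $E-n\omega$.

Take $X$ as in sect. IV, and $\Sigma=\Sigma_X(E)$. Changing the potential on $X$ to real values $v'_y$ turns $M_X(E)$ into $M(\zeta)$, with $\zeta_y=\gamma v_y'-E$. For large $L$ we shall find one functional $\ell\ne0$ such that $\ker M(\zeta)\cap\ker\ell\ne0$ at every point of the above positive measure set, for some real $\zeta_o$. This contradicts Proposition 4.1.

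For $N_1$, (5.1) gives $\operatorname{Im}M_X(E)^{-1}\ne0$ when $L$ is large. So $\operatorname{Im}\Sigma\ne0$. Let $\ell$ be the scalar product with a nonzero vector in the range of $\operatorname{Im}\Sigma$. By (2.2), the unboundedness in the definition of $N_1$ means that $M(\zeta)u=0$ for some $u\ne0$. As $\zeta$ is real, $\langle u,(\operatorname{Im}\Sigma)u\rangle=0$. Since $\operatorname{Im}\Sigma\ge0$, we get $(\operatorname{Im}\Sigma)u=0$, and so $\ell(u)=0$.

For $N_2$, choose $n$ with $E-n\omega\in\mathcal S_0$. Let $\varphi$ be given by Proposition 3.1(b) at that energy, and put $\Phi=\varphi\otimes e_n$. Taking the $n$-th Fourier component shows that
$$\langle\Phi,(K_0-E)\psi\rangle=0\quad\text{if }\psi\in\operatorname{Dom}K_0\text{ and }(K_0-E)\psi\in\rho\mathcal K.\tag{5.2}$$
For $u\in\mathcal K_X$, let $\mathcal Eu$ equal $u$ on $X$ and $-(K_{X^c}-E-i0)^{-1}P_{X^c}\Delta u$ off $X$. By regularity, $\rho\mathcal E$ is bounded. Define
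$$\ell(u)=\langle\Phi,\,M_X(E)u-W\mathcal Eu\rangle.$$
Since $P_X\Phi\in\operatorname{Dom}D$, this extends to a bounded functional on $\mathcal K_X$.

If $f\in\mathcal K_X$ and $u=M_X(E)^{-1}f$, then $\mathcal Eu=G(E+i0)f$. Therefore
$$\ell(u)=\langle\rho\Phi,\,J(E+i0)\rho^{-1}f\rangle.$$
As $J(E+i0)$ is invertible and $\rho\Phi\ne0$, the right side is nonzero for some $f$ of finite spatial support. So $\ell\ne0$ for large $L$.

Finally, let $\psi$ be an eigenvector with eigenvalue $E$ of the operator with modified potential on $X$, and put $u=P_X\psi$. Since $E$ is not an eigenvalue of $K_{X^c}$, we have $\psi=\mathcal Eu$, and so $u\ne0$. It follows that $M(\zeta)u=0$ and
$$(K_0-E)\psi=M_X(E)u-W\mathcal Eu\in\rho\mathcal K.$$
By (5.2), $\ell(u)=0$. $\square$

Theorem 1.2 also needs the following variant of Wegner's lower bound on the density of states [We, HM].

**Lemma 5.1.** *Assume (H1–3,5). If a Borel set $B\subset(\sigma(H_0)+\omega\mathbb Z)\setminus\mathcal A$ has positive measure, then $1_B(K)\ne0$ with positive probability. The same holds for $H_0$ and $B\subset\sigma(H_0)\setminus\mathcal A_0$.*

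*Proof.* Let $O$ be the open set in (H5). The set $[-2d,2d]+\gamma O$ is a finite union of intervals with closure $\sigma(H_0)$. So $B$ has a density point $E_0=n\omega+E_1+\gamma v_*$, with $E_1\in[-2d,2d]$ and $v_*\in O$. Choose $\delta>0$ with $[v_*-5\delta,v_*+5\delta]\subset O$.

Take a finitely supported unit vector $w$ with $\|(\Delta-E_1)w\|<\gamma\delta$, translated so that $|W|<\gamma\delta$ on its support. Let $X$ consist of that support and its neighbours, and put $u=w\otimes e_n$. Suppose that $|v_x-v_*|<\delta$ on $X$ and $|E-E_0|<\gamma\delta$. At a regular point we then have
$$\|M_X(E)u\|=\|(K-E)u\|<4\gamma\delta.$$
For almost every such $(E,V)$ with $E\in B$, the operator $M_X(E)$ is self-adjoint by (5.1). Its spectral measure $\nu$ for $u$ then charges $Q=(-4\gamma\delta,4\gamma\delta)$.

The probability measures
$$\nu_z(d\tau)=\pi^{-1}\operatorname{Im}\langle u,(M_X(z)-\tau)^{-1}u\rangle\,d\tau$$
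converge weakly to $\nu$ as $\eta\downarrow0$, because their Stieltjes transforms converge. Hence $\liminf_{\eta\downarrow0}\nu_z(Q)>0$. By (2.2), $\nu_z(Q)$ is the Poisson integral at $z$ of the measure
$$\bar\mu(F)=\int_Q\langle u,1_F(K-\tau P_X)u\rangle\,d\tau.$$
So $\bar\mu(B)>0$ for almost every such $V$. The shifted potentials stay in $O$ on $X$, so their law is absolutely continuous with respect to $\mathbb P$. This proves the claim for $K$. For $H_0$, repeat the argument with $L^2(\mathbb T)$ replaced by $\mathbb C$ and $D=W=0$. $\square$

*Proof of Theorem 1.2.* The set $I\setminus\mathcal P$ is null if and only if $(I+\omega\mathbb Z)\setminus\mathcal P_0$ is null. If they are null, then by spectral averaging they almost surely carry no spectral measure. Both operators are then pure point in the stated sets, by Theorem 1.1(i) and the Decomposition Theorem.

Otherwise, $I$ meets $\mathcal A$ or $\mathcal S$ in a set of positive measure. Since $\mathcal S_0\subset\sigma(H_0)$, Theorem 1.1(ii,iii) and Lemma 5.1 show that $K$ has continuous spectrum in $I$ with positive probability. In the same way, $H_0$ has continuous spectrum in $I+\omega\mathbb Z$ with positive probability. $\square$

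*Proof of Theorem 1.3.* By (1.8) and monotone convergence, $\mathbb E\sup_\eta\|R(z)\delta_0\|^s<\infty$ for a.e. $E\in I+\omega\mathbb Z$. So $I\setminus\mathcal P$ is null, and $K$ is almost surely pure point in $I$.

With $A=(d+1)/s$, almost every $(E,V)\in I\times\Omega$ satisfies
$$\|P_xG_0(E+i0)P_y\|\le C(1+|x|)^A(1+|y|)^Ae^{-m|x-y|}\quad\text{for all }x,y.\tag{5.3}$$
For the finitely many $n$ with $|E-n\omega|\le\gamma+4de^m$, this follows from (1.8) and Fatou's lemma. For the other $n$, it follows from the Neumann series in $\Delta$.

By Lemma 2.2, almost surely each eigenvalue $E\in I$ of $K$ admits a site $o$ and a potential $V'$, equal to $V$ off $o$, such that $(E,V')$ is regular and satisfies (5.3). Let primes refer to $V'$. An eigenvector satisfies $(K_0'-E)\psi=-(W+tP_o)\psi$ for some real $t$. Since $E$ is not an eigenvalue of $K_0'$,
$$\psi=-G_0'(E+i0)(W+tP_o)\psi.$$
By (5.3) and (H3), a bound $\|P_x\psi\|\le Ce^{-\beta|x|}$ with $0\le\beta<m$ implies the same bound with any exponent below $\min(m,\beta+b)$. Starting from $\beta=0$, we reach every exponent below $m$. The eigenvalue equation gives the same decay for $\|P_xD\psi\|$, and Sobolev's inequality on $\mathbb T$ yields (1.9). $\square$

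*Proof of Corollary 1.4.* Part (a) follows from [O2] and Theorem 1.2. For (b), the set $I_d\setminus\mathcal A_0$ almost surely carries no spectral measure of $H_0$, by [O1] and the Decomposition Theorem. By Lemma 5.1 it is null. If $\omega\le|I_d|$, then $\mathcal A$ has full measure in $\mathbb R$. The claim follows from Theorem 1.1(ii) and Lemma 2.2. $\square$

## References

[AM] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Commun. Math. Phys. 157 (1993).

[AW] M. Aizenman, S. Warzel, *Boosted Simon–Wolff spectral criterion and resonant delocalization*, arXiv:1412.3681.

[BD] D. Boivin, Y. Derriennic, *The ergodic theorem for additive cocycles of $\mathbb Z^d$ or $\mathbb R^d$*, Ergodic Theory Dynam. Systems 11 (1991).

[BW] J. Bourgain, W.-M. Wang, *Anderson localization for time quasi-periodic random Schrödinger and wave equations*, Commun. Math. Phys. 248 (2004).

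[CCLR] O. Costin, R. D. Costin, J. L. Lebowitz, A. Rokhlenko, *Evolution of a model quantum system under time periodic forcing: conditions for complete ionization*, Commun. Math. Phys. 221 (2001).

[CH] J.-M. Combes, P. D. Hislop, *Localization for some continuous, random Hamiltonians in d-dimensions*, J. Funct. Anal. 124 (1994).

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[DH] R. Ducatez, F. Huveneers, *Anderson localisation for periodically driven systems*, arXiv:1607.07353.

[FS] J. Fröhlich, T. Spencer, *Absence of diffusion in the Anderson tight binding model for large disorder or low energy*, Commun. Math. Phys. 88 (1983).

[HM] P. D. Hislop, P. Müller, *A lower bound for the density of states of the lattice Anderson model*, Proc. Amer. Math. Soc. 136 (2008).

[Ho1] J. S. Howland, *Stationary scattering theory for time-dependent Hamiltonians*, Math. Ann. 207 (1974).

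[Ho2] J. S. Howland, *Perturbation theory of dense point spectra*, J. Funct. Anal. 74 (1987).

[JL] V. Jakšić, Y. Last, *Spectral structure of Anderson type Hamiltonians*, Invent. Math. 141 (2000).

[KV] P. Kuchment, B. Vainberg, *On absence of embedded eigenvalues for Schrödinger operators with perturbed periodic potentials*, Comm. Partial Differential Equations 25 (2000).

[Ma] A. Mallick, *Jakšić–Last theorem for higher rank perturbations*, arXiv:1411.1527.

[NNS] S. Naboko, R. Nichols, G. Stolz, *Simplicity of eigenvalues in Anderson-type models*, arXiv:1001.3440.

[O1] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.

[O2] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint (2026), github.com/openai/math.

[SiW] B. Simon, T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986).

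[SW] A. Soffer, W.-M. Wang, *Anderson localization for time periodic random Schrödinger operators*, arXiv:math/0209091.

[We] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981).

[Ya] K. Yajima, *Scattering theory for Schrödinger equations with potentials periodic in time*, J. Math. Soc. Japan 29 (1977).

[Yf] D. R. Yafaev, *Mathematical Scattering Theory: General Theory*, Amer. Math. Soc., 1992.
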